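\documentclass[aps,pra,onecolumn,showpacs]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\title{Two-sided bounds on the critical rotation frequency\\
of trapped Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The surface modes of a vortex-free condensate start to absorb angular
momentum at the rotation frequency $\Omega_c=\min[\omega(\ell)/\ell]$.
Within Gross-Pitaevskii theory we derive closed-form lower and upper bounds
on $\omega(\ell)$, in which the atom number, the scattering length and the
trap anisotropy enter only through
$\bar\mu=(\mu-\hbar\omega_z/2)/\hbar\omega_\perp$. They imply that
$\bar\mu^{1/3}\Omega_c/\omega_\perp$ lies between $0.87$ and $1.26$ for every
repulsive condensate in an axially symmetric harmonic trap. For
$\bar\mu\to\infty$ the interval narrows to $[0.944,1.036]$, uniformly in the
anisotropy. In the same limit the standard sum rule gives at least $1.09$.
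\end{abstract}

\pacs{03.75.Kk, 03.75.Lm, 67.85.De}

\maketitle

A slowly moving wall cannot give momentum to a superfluid, because the
excitations that would carry it cost too much energy \cite{Landau}. When a
trapped condensate is stirred by a rotating deformation, the relevant
excitations are surface modes, with frequency $\omega(\ell)$ and angular
momentum $\hbar\ell$, and Landau's argument places the threshold at
$\Omega_c=\min_{\ell\ge1}[\omega(\ell)/\ell]$. For spherical traps this
frequency was found numerically in Ref.~\cite{DGGPS}, where the critical
multipolarity was also estimated from the surface thickness. Dalfovo and
Stringari \cite{DS} treated deformed traps with a sum rule \cite{Stringari},
which gives an upper bound once the ground state has been computed. For very
large clouds one can instead replace the trap by a linear ramp \cite{AKPS}.
Anglin \cite{Anglin} solved this planar problem numerically and found
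$\Omega_c\simeq\omega_\perp(\hbar\omega_\perp/\mu)^{1/3}$, where $\mu$ is the
chemical potential. His critical velocity has also been tested in
two-dimensional rings \cite{Dubessy}. The planar model, however, comes without
a bound on its error. It also neglects the curvature of the surface, which
requires $\mu\gg\hbar\omega_\perp$ and
$\omega_z/\omega_\perp\ll(\mu/\hbar\omega_\perp)^{1/3}$. The oblate example of
Ref.~\cite{DS} already violates the second condition. None of these works
gives a lower bound on $\Omega_c$, which is what one needs to guarantee
stability.

Here we bound $\Omega_c$ from both sides, with no restriction on the size or
shape of the cloud and with no numerical input. Let
$\lambda=\omega_z/\omega_\perp$, and take units in which $\hbar$,
$\omega_\perp$ and the atomic mass are equal to one. The natural variable is
$\bar\mu=\mu-\lambda/2$. We prove that, for every atom number $N$, every
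scattering length $a>0$ and every $\lambda>0$,
\begin{equation}
\frac23\le\bar\mu\,\Omega_c^3\le2 \; .
\label{main}
\end{equation}
For large $\bar\mu$ we prove the sharper result
\begin{equation}
\frac{27}{32}-O(\bar\mu^{-2/3})\le\bar\mu\,\Omega_c^3
\le\frac{10}{9}+O(\bar\mu^{-2/3}) \; .
\label{large}
\end{equation}
All constants implied by $O(\cdot)$ are independent of $\lambda$. Both
statements follow from bounds on the whole surface branch, given in
Eqs.~(\ref{lower}), (\ref{upper}) and (\ref{moments}).

Let us denote by $r$ the distance from the $z$ axis, by $n$ the ground state
density, and set $f=(8\pi a n)^{1/2}$. The Gross-Pitaevskii (GP) equation
reads $L_-f=0$, where
\begin{equation}
L_\pm=-\nabla^2+r^2+\lambda^2z^2-2\mu+(2\pm1)f^2 \; .
\end{equation}
The ground state is unique, positive, smooth and rapidly decaying, and it is
log-concave because the potential is convex (Theorem 2.1, Proposition 2.2 and
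Lemma A.5 of Ref.~\cite{LSY}). By uniqueness it is axially symmetric and even
in $z$. We have $L_-\ge0$, and the interaction part of the chemical potential,
$\nu=\bar\mu-1$, is positive.

For real $m\ge0$ let $L_\pm^m=L_\pm+m^2/r^2$, acting on functions of $r$ and
$z$. Bogoliubov's equations for angular momentum $\ell\ge1$ are
$L_-^\ell\varphi=2\omega\psi$ and $L_+^\ell\psi=2\omega\varphi$. Both
operators are positive with compact inverse, and $1/(2\omega)$ runs over the
singular values of $(L_+^\ell)^{-1/2}(L_-^\ell)^{-1/2}$. The lowest frequency
is therefore
\begin{equation}
4\omega^2(\ell)=\min_{\varphi,\psi}
\frac{\langle\varphi,L_-^\ell\varphi\rangle\,
\langle\psi,L_+^\ell\psi\rangle}{\langle\varphi,\psi\rangle^2} \; .
\label{var}
\end{equation}
Replacing $\varphi$ and $\psi$ by their moduli cannot increase the quotient,
so this is the nodeless surface mode. We shall repeatedly use the classical
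ground state representation: if $L$ is one of these operators, $\eta>0$ and
$L\eta=W\eta$, then
\begin{equation}
\langle\chi\eta,L\chi\eta\rangle
=\int d{\bf r}\,\eta^2\left(W\chi^2+|\nabla\chi|^2\right) .
\label{gsr}
\end{equation}
In particular $L\ge W$. For lower bounds in Eq.~(\ref{var}) it is enough to
use functions supported away from the axis.

We describe the slopes of the ground state by two functions, $P$ and $Q$,
defined through $\partial_rf=-rPf$ and $\partial_zf=-\lambda zQf$. They obey
$0<P,Q\le1$. To see this, set $v=-\partial_zf$ and differentiate the GP
equation, obtaining
\begin{equation}
L_+v=2\lambda^2zf \; ,\qquad (L_-+2\lambda)(\lambda zf-v)=2f^2v \; .
\label{slope}
\end{equation}
Both operators are positive, and both functions vanish at $z=0$. The maximum
principle in the half space $z>0$ gives first $v>0$ and then
$v\le\lambda zf$. The same argument along $x$ gives the statement for $P$.

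We begin with the lower bound on $\omega(\ell)$. The GP equation and its
radial derivative give $L_-^m(r^mf)=2mP\,r^mf$ and $L_+^1(rPf)=2rf$. Hence
\begin{equation}
L_-^m\ge2mP \; ,\qquad L_+^1\ge2/P \; ,\qquad L_\pm^m\ge2(m-\nu) \; .
\label{three}
\end{equation}
The last inequality follows by dropping $f^2$ and using the lowest oscillator
level, $2m+2+\lambda$. Equation (\ref{var}) and the Schwarz inequality show
that, if $L_\pm^\ell\ge2W_\pm$ with $W_\pm\ge0$, then
$\omega(\ell)\ge\inf(W_-W_+)^{1/2}$. In particular, $\omega(1)\ge1$ and
$\omega(\ell)\ge\ell-\nu$.

The first two inequalities in Eq.~(\ref{three}) contain the restoring force at
the surface, while the third contains its position. They can be combined,
because $L_\pm^m$ is linear in $m^2$. For $\ell\ge2$ let
$k=(\ell^2-1)^{1/2}$, choose $0<c,w<1$ with $\nu w\le k$, and put
\[
X=(\ell^2-c^2k^2)^{1/4},\qquad m=k/w,\qquad
\theta=X^2(1-c^2w^2)^{-1/2} .
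\]
Then $L_-^\ell=(1-c^2w^2)L_-^\theta+c^2w^2L_-^m$ and
$L_+^\ell\ge(1-w^2)L_+^1+w^2L_+^m$, so that we may take
\[
W_-=(1-c^2w^2)\theta P+c^2w^2(m-\nu) \; ,\qquad
W_+=(1-w^2)/P+w^2(m-\nu) \; .
\]
The unknown function $P$ disappears on using
$[(x_1+x_2)(y_1+y_2)]^{1/2}\ge(x_1y_1)^{1/2}+(x_2y_2)^{1/2}$. The result is
\begin{equation}
\omega(\ell)\ge X\,(1-c^2w^2)^{1/4}(1-w^2)^{1/2}+cw\,(k-\nu w) \; .
\label{lower}
\end{equation}

The upper bound requires some exact relations between moments of the ground
state. For integer $i\ge0$ we define
\begin{align*}
Z_i&=\int d{\bf r}\,r^{2i}f^2, &
I_i&=\int d{\bf r}\,r^{2i}f^4, \\
S_i&=\int d{\bf r}\,r^{2i}\Big(\partial_rf+\frac{i}{r}f\Big)^2, &
T_i&=\lambda^2\int d{\bf r}\,r^{2i}z^2(1-Q)^2f^2,
\end{align*}
and $K_i=\int d{\bf r}\,r^{2i}(\partial_rf)^2$. For $i\ge1$, integration by
parts gives $\int d{\bf r}\,r^{2i}Pf^2=iZ_{i-1}$ and
$\int d{\bf r}\,r^{2i}Pf^4=iI_{i-1}/2$. Hence $K_i=S_i+i^2Z_{i-1}$, where the
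term $i^2Z_{i-1}$ is absent for $i=0$, here and below. Multiplying the GP
equation by $r^{2i}f$ and integrating, one finds
\begin{equation}
2\bar\mu Z_i=Z_{i+1}-i^2Z_{i-1}+S_i+I_i+T_i \; .
\label{id1}
\end{equation}
The virial multiplier $r^{2i+1}\partial_rf$ gives instead
$iK_i-(i+2)Z_{i+1}+(i+1)(2\bar\mu Z_i-T_i-I_i/2)=0$. Both $\bar\mu$ and $T_i$
can be eliminated between the two relations, leaving
\begin{equation}
(2i+1)S_i+\tfrac12(i+1)I_i=Z_{i+1}+i^2Z_{i-1} \; .
\label{id2}
\end{equation}

We now choose an integer $j\ge1$ and a number $\tau>0$, and insert in
Eq.~(\ref{var}) the functions
\[
\varphi=r^{j+2}f \; ,\qquad \psi=(\tau-j)e_0+e_1 \; ,\qquad
e_0=r^jf \; ,\qquad e_1=r^{j+2}Pf \; .
\]
One has $\langle\varphi,\psi\rangle=(\tau+2)Z_{j+1}$ and
$\langle\varphi,L_-^\ell\varphi\rangle=[\ell^2+(j+2)^2]Z_{j+1}$. From
$L_+^\ell e_0=[(\ell^2-j^2)/r^2+2jP+2f^2]e_0$, and from Eq.~(\ref{gsr}) with
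$\eta=rPf$, we obtain
\begin{align*}
\langle e_0,L_+^\ell e_0\rangle&=(\ell^2+j^2)Z_{j-1}+2I_j \; ,\\
\langle e_1,L_+^\ell e_0\rangle&=j(\ell^2+j^2)Z_{j-1}+2jS_j+(j+1)I_j \; ,\\
\langle e_1,L_+^\ell e_1\rangle&=(\ell^2+j^2+2j)K_j+2(j+2)Z_{j+1} \; .
\end{align*}
Adding these terms, and using Eq.~(\ref{id2}) to replace
$2j(Z_{j+1}+j^2Z_{j-1})$, gives
\[
\langle\psi,L_+^\ell\psi\rangle
=\tau^2(\ell^2+j^2)Z_{j-1}+4Z_{j+1}+c_II_j+c_SS_j \; ,
\]
with $c_I=2\tau^2-2(j-1)\tau+j(j-1)$ and $c_S=4j\tau+\ell^2+j^2+4j$. The
quantities $I_j$ and $S_j$ are not known separately, but both are nonnegative
and Eq.~(\ref{id2}) fixes a weighted sum of them. Thus, for any
$\kappa\ge\max[2c_I/(j+1),\,c_S/(2j+1)]$,
\begin{equation}
\omega^2(\ell)\le\frac{\ell^2+(j+2)^2}{4(\tau+2)^2}
\left\{4+\kappa+\left[\tau^2(\ell^2+j^2)+\kappa j^2\right]
\frac{Z_{j-1}}{Z_{j+1}}\right\} .
\label{upper}
\end{equation}
This sum rule involves only one ratio of moments of the density.

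The special choice $\tau=j=\ell-2$, for which $\psi=e_1$, reproduces the bound
of Ref.~\cite{DS} if $K_j$ is not eliminated:
\begin{equation}
\omega^2(\ell)\le\ell\,[1+(\ell-1)\beta_\ell] \; ,\qquad
\beta_\ell=K_{\ell-2}/Z_{\ell-1} \; .
\label{DS}
\end{equation}
This holds also for $\ell=2$, where it can be put in closed form. The axial
virial theorem, obtained with the multiplier $2z\partial_zf+f$, reads
$\lambda^2\int d{\bf r}\,z^2(1-Q^2)f^2=I_0/4$. Since $0<Q\le1$, it implies
$T_0\le I_0/4$. Equations (\ref{id1}) and (\ref{id2}) then give
\begin{equation}
2\bar\mu Z_0\le\tfrac72Z_1-\tfrac32K_0 \; .
\label{zero}
\end{equation}
Moreover $K_0\le Z_0$, because $P\le1$. Therefore
$\beta_2\le7/(4\bar\mu+3)$, and the quadrupole threshold obeys, in any
geometry,
\begin{equation}
\left[\frac{\omega(2)}{2}\right]^2\le\frac{2\bar\mu+5}{4\bar\mu+3} \; .
\label{quad}
\end{equation}

To express Eq.~(\ref{upper}) in terms of $\bar\mu$ as well, we show that
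\begin{equation}
s_i\equiv\frac{Z_{i+1}}{Z_i}\ge2\bar\mu\,\frac{i+1}{i+4}
\qquad(i=0,1,2,\dots) \; .
\label{moments}
\end{equation}
For $i=0$, Eq.~(\ref{zero}) gives the stronger result $s_0\ge4\bar\mu/7$. For
$i\ge1$ the difficulty is to control the axial energy $T_i$ independently of
$\lambda$, since the weight $r^{2i}$ spoils the axial virial theorem. We
replace that theorem by the inequality
\begin{equation}
4T_i\le2I_i+\left(i\sqrt{Z_{i-1}}+\sqrt{5S_i}\right)^2 .
\label{axial}
\end{equation}

To prove Eq.~(\ref{axial}), note that the first of Eqs.~(\ref{slope}) can be
written as $L_+v=(2\lambda/Q)v$. Hence $L_+\ge2\lambda/Q$ on functions odd in
$z$. Applied to $z\chi(r)f$, this reads
\begin{equation}
2\lambda\int d{\bf r}\,f^2\chi^2\frac{z^2}{Q}\le
\int d{\bf r}\,f^2\left(\chi^2+z^2\chi'^2+2z^2f^2\chi^2\right) .
\label{odd}
\end{equation}
Let $\langle\cdot\rangle_r$ be the average over $z$ at fixed $r$ with weight
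$f^2$, and let $h(r)=\langle z^2\rangle_r$. Integration by parts gives
$\langle z^2Q\rangle_r=1/(2\lambda)$. It follows that $h\ge1/(2\lambda)$ and,
by the Schwarz inequality, that $\langle z^2/Q\rangle_r\ge2\lambda h^2$. Since
$f$ decreases with $|z|$, we also have
$\langle z^2f^2\rangle_r\le h\langle f^2\rangle_r$. With $\chi=r^ih^{-1/2}$,
Eq.~(\ref{odd}) therefore implies
\[
\int d{\bf r}\,r^{2i}f^2\Big(4\lambda^2h-\frac1h\Big)\le
2I_i+\int d{\bf r}\,r^{2i}f^2\Big(\frac ir-\frac{h'}{2h}\Big)^2 .
\]
The left side is at least $4T_i$, because
$4\lambda^2h-1/h\ge4\lambda^2h-2\lambda=4\lambda^2\langle z^2(1-Q)\rangle_r$.
On the right side we use
\[
\frac{h'}{2h}=\left\langle\Big(\frac{z^2}{h}-1\Big)
\Big(\frac{\partial_rf}{f}+\frac ir\Big)\right\rangle_r .
\]
An even log-concave probability density on the line satisfies
$\langle z^4\rangle\le6\langle z^2\rangle^2$ \cite{KPB}. Thus
$\langle(z^2/h-1)^2\rangle_r\le5$, and
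$\int d{\bf r}\,r^{2i}f^2(h'/2h)^2\le5S_i$. The triangle inequality now gives
Eq.~(\ref{axial}).

Equation (\ref{moments}) follows by induction. Put $x=iZ_{i-1}^{1/2}$ and
$y=S_i^{1/2}$. Inserting Eq.~(\ref{axial}) in Eq.~(\ref{id1}), and eliminating
$I_i$ with Eq.~(\ref{id2}), we get
\begin{equation}
2\bar\mu Z_i-\frac{i+4}{i+1}Z_{i+1}\le
\frac{2-i}{i+1}\,x^2-\frac{5i+2}{i+1}\,y^2+\frac14(x+\sqrt5\,y)^2 .
\label{step}
\end{equation}
We also have the identity
$\int d{\bf r}\,r^{2i}(\partial_rf+if/r)(r-s_{i-1}/r)f=-Z_i$, from which the
Schwarz inequality gives $Z_i\le S_i(s_i-s_{i-1})$. Suppose that
Eq.~(\ref{moments}) holds for $i-1$ and fails for $i$. Then
$s_i-s_{i-1}<3s_{i-1}/[i(i+4)]$, and hence $x^2<3iy^2/(i+4)$. For $i=1$ the
right side of Eq.~(\ref{step}) is then less than
$[0.3-3.5+(\sqrt{0.6}+\sqrt5)^2/4]\,y^2<0$. For $i\ge2$ it is less than
$[-4+(\sqrt3+\sqrt5)^2/4]\,y^2<0$. But the left side is positive by
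assumption, a contradiction. We may thus use in Eq.~(\ref{upper}) the bounds
\begin{equation}
\frac{Z_{j-1}}{Z_{j+1}}\le\frac{(j+3)(j+4)}{4j(j+1)\bar\mu^2} \; ,\qquad
\frac{Z_0}{Z_2}\le\frac{35}{16\bar\mu^2} \; .
\label{ratio}
\end{equation}

We can now derive the lower half of Eq.~(\ref{main}). The case $\ell=1$ is
settled by $\omega(1)\ge1$, so let $\ell\ge2$. We use the inequality between
arithmetic and geometric means in the form
\begin{equation}
(p+q)^3\ge\tfrac{27}{4}\,p^2q \qquad (p,q\ge0) \; .
\label{amgm}
\end{equation}
If $\bar\mu\le0.59\,\ell$, the bound $\omega(\ell)\ge\ell-\nu$ gives
$\omega(\ell)/\ell\ge0.41+0.59/\bar\mu$. By Eq.~(\ref{amgm}),
$\bar\mu[\omega(\ell)/\ell]^3\ge0.669$.

If $\bar\mu>0.59\,\ell$, we take $c=4/5$ in Eq.~(\ref{lower}). Then
$X^2=0.6\,\sigma\ell$, with $\sigma=[1+16/(9\ell^2)]^{1/2}$. The factor
$(1-c^2w^2)^{1/4}(1-w^2)^{1/2}$ is concave in $w^2$ and equals
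$0.17^{1/4}>0.64$ at $w^2=1/2$. It is therefore at least $1-0.72w^2$ for
$w^2\le1/2$. For any $D\ge\max(k/\sqrt2,\,\nu+0.9X)$, the choice $w=k/(2D)$
gives $\omega(\ell)\ge X+k^2/(5D)$, and so
\[
\bar\mu\left[\frac{\omega(\ell)}{\ell}\right]^3\ge
0.81\,\sigma(1-\ell^{-2})\,\frac{\bar\mu}{D} \; .
\]
The right side equals $2/3$ for $D=1.215\,\sigma(1-\ell^{-2})\bar\mu$, and it
remains to check that this value is allowed. Since
$\sigma^2(1-\ell^{-2})\ge1$, we have $D/k\ge1.215\times0.59>1/\sqrt2$. The
condition $D\ge\nu+0.9X$ follows from
\begin{equation}
0.59\,\ell\left[1.215\,\sigma(1-\ell^{-2})-1\right]\ge0.9X-1 \; ,
\label{check}
\end{equation}
whose right side is positive. For $\ell=2,\dots,6$ the left side exceeds
$0.11$, $0.32$, $0.47$, $0.61$, $0.74$, while the right side is below $0.09$,
$0.27$, $0.44$, $0.59$, $0.73$. For $\ell\ge7$ we use $0.9X-1\le0.2025X^2$,
which reduces Eq.~(\ref{check}) to
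$\sigma(0.59535-0.71685\,\ell^{-2})\ge0.59$. This is true because
$\sigma\ge1+0.88\,\ell^{-2}$ in that range.

For the upper half of Eq.~(\ref{main}) it suffices to exhibit one suitable
mode for each $\bar\mu$. When $\bar\mu\le3$ we use Eq.~(\ref{quad}). Its right
side, multiplied by $\bar\mu^{2/3}$, increases with $\bar\mu$, so that
$\bar\mu\Omega_c^3\le3(11/15)^{3/2}<1.89$. When $3\le\bar\mu\le25$ we use
Eqs.~(\ref{upper}) and (\ref{ratio}) with the parameters in Table~\ref{tab}.
Each row gives a bound $\Omega_c^2\le A+B/\bar\mu^2$. Since
$\bar\mu^{2/3}(A+B/\bar\mu^2)$ is convex in $\ln\bar\mu$, only the endpoints
of each interval need to be checked. When $\bar\mu\ge25$ we put
$Y=\bar\mu^{2/3}$ and $j=\lfloor Y\rfloor\ge8$. The choice $\ell=2j$,
$\tau=3j/2$, $\kappa=11j/2$ is admissible and gives
\begin{align*}
Y\Omega_c^2&\le\frac{5j^2+4j+4}{(3j+4)^2}
\left[\frac{(11j+8)Y}{8j^2}+\frac{(45j+22)(j+3)(j+4)}{64(j+1)Y^2}\right]\\
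&\le\frac{55\,Y}{72\,j}+\frac{25(j+3)(j+4)}{64\,Y^2} \; .
\end{align*}
The last expression is convex in $Y$. It is below $1.57$ at $Y=j$ and below
$1.50$ at $Y=j+1$. As $2^{2/3}>1.58$, this completes the proof of
Eq.~(\ref{main}).

\begin{table}[t]
\begin{tabular}{|c||c|c|c|c||c|c||c|}
\hline
Range of $\bar\mu$ & $\ell$ & $j$ & $\tau$ & $\kappa$ & $A$ & $B$ &
Endpoint values \\
\hline\hline
$3$--$5$  & 3 & 1 & $3/2$ & $20/3$ & $0.436$ & $2.61$  & $1.86,\ 1.99$ \\
$5$--$8$  & 4 & 2 & $3$   & $11$   & $0.300$ & $5.60$  & $1.90,\ 1.93$ \\
$8$--$25$ & 8 & 4 & $6$   & $22$   & $0.159$ & $13.81$ & $1.84,\ 1.93$ \\
\hline
\end{tabular}
\caption{Parameters used in Eqs.~(\ref{upper}) and (\ref{ratio}) to obtain
$\Omega_c^2\le A+B/\bar\mu^2$. The last column gives
$\bar\mu(A+B/\bar\mu^2)^{3/2}$ at the two ends of each range. Decimal entries
are rounded upward.}
\label{tab}
\end{table}

Other choices of the parameters are better for large $\bar\mu$ and lead to
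Eq.~(\ref{large}). In the upper bound we take
$\ell=\lfloor\sqrt3\,j\rfloor$, $\tau=3j/2$ and $\kappa=5j$, which is
admissible because $\ell^2\le3j^2$. This gives
\[
\Omega_c^2\le\left(\frac{20}{27j}+\frac{j^2}{3\bar\mu^2}\right)[1+O(1/j)] \; ,
\]
and the upper half of Eq.~(\ref{large}) follows with
$j=\lfloor(10\bar\mu^2/9)^{1/3}\rfloor$.

For the lower half, let $\ell$ be a critical multipolarity, so that
$\omega(\ell)=\Omega_c\ell$. For large $\bar\mu$, Eq.~(\ref{main}) gives
$\Omega_c<1/2$, and hence $2\le\ell<2\nu$. In Eq.~(\ref{lower}) we take
$c^2=1/2$, $D=\nu+\sqrt2X$ and $w=k/(2D)<1$. Using
$(1-w^2/2)^{1/4}(1-w^2)^{1/2}\ge1-w^2$, we find
\[
\Omega_c\ell\ge X+\frac{k^2}{4\sqrt2\,D} \; ,\qquad X^4=\frac{\ell^2+1}{2} \; .
\]
Here $D=\bar\mu+O(\bar\mu^{1/2})$, and each term on the right is at most
$(2/\bar\mu)^{1/3}\ell$. This confines $\ell/\bar\mu^{2/3}$ between two
positive constants, which proves for all $\lambda$ the scaling of the critical
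multipolarity estimated in Ref.~\cite{DGGPS}. It follows that
$D=\bar\mu+O(\bar\mu^{1/3})$. Equation (\ref{amgm}) now gives
$\Omega_c^3\ge(27/32)(1-\ell^{-2})/D$, as required.

The same identities show that the sum rule (\ref{DS}) cannot become exact for
large condensates. Let $\Omega_{\rm sr}^2=1/\ell+(1-1/\ell)\beta_\ell$ be the
squared threshold that it assigns to a mode $\ell\ge2$. Since $P\le1$, we have
$\beta_\ell\le1$ and $1/\ell\le\Omega_{\rm sr}^2\le1$. With $i=\ell-2$,
Eq.~(\ref{id1}) gives $2\bar\mu Z_i\ge Z_{i+1}-K_i$, and the Schwarz
inequality gives $(i+1)Z_i\le(K_iZ_{i+1})^{1/2}$. Hence
$2\bar\mu\beta_\ell^{1/2}\ge(\ell-1)(1-\beta_\ell)
=\ell(1-\Omega_{\rm sr}^2)$, and
\[
\Omega_{\rm sr}^2\ge\frac1\ell+
\frac{\ell^2(1-\Omega_{\rm sr}^2)^3}{4\bar\mu^2} \; .
\]
By Eq.~(\ref{amgm}), every $\ell\ge2$ then satisfies
\begin{equation}
\frac{\Omega_{\rm sr}^2}{1-\Omega_{\rm sr}^2}\ge
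\left(\frac{27}{16\,\bar\mu^2}\right)^{1/3} .
\end{equation}
For $\bar\mu\to\infty$ the sum rule thus gives at least
$1.091\,\bar\mu^{-1/3}$, while the true threshold is at most
$1.036\,\bar\mu^{-1/3}$. The error of Eq.~(\ref{DS}) stays above $5\%$ in
every geometry, and the closed-form bound obtained here is strictly better in
this limit.

It is instructive to look also at condensates of moderate size. With the
Thomas-Fermi value of $\mu$, the spherical and oblate examples of
Ref.~\cite{DS} have $\bar\mu\simeq16$ and $38$. For these two values we use
Eq.~(\ref{main}) from below and, from above, Eqs.~(\ref{upper}) and
(\ref{ratio}) with $(\ell,j,\tau,\kappa)=(10,5,8,28)$ and $(16,9,14,48)$. We
obtain $0.34<\Omega_c<0.45$ and $0.25<\Omega_c<0.33$. The numerical sum rule
values in Ref.~\cite{DS} are $0.44$ and $0.33$, and Bogoliubov's equations
give $0.41$ in the spherical case. At these sizes, therefore, the closed-form
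upper bound is about as accurate as the numerical sum rule. The lower bounds
lie well above the frequencies, $0.24$ and $0.12$, at which a vortex was found
there to become energetically favorable. They guarantee a range of rotation
frequencies in which the vortex-free state is no longer the ground state and
yet has no excitation of negative energy. An upper bound alone cannot
establish this range, on which the hysteresis proposed in Ref.~\cite{DS}
relies.

Our results show that a single law, $\Omega_c\sim\bar\mu^{-1/3}$, holds from
the nearly ideal gas to the Thomas-Fermi limit, and from cigar-shaped to
quasi-two-dimensional clouds. At fixed large $\bar\mu$, no change of the
aspect ratio can move $\Omega_c$ by more than $10\%$, even when the surface is
too curved for the planar model to apply. The bounds do not fix the limiting
constant. Anglin's value, $\bar\mu\Omega_c^3\simeq1$, lies inside the interval
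(\ref{large}) and remains the more precise estimate where the planar model is
valid. Whether it is exact, and how the constant varies within that interval
when $\lambda$ is comparable to $\bar\mu^{1/3}$, are questions that we leave
open.

\end{document}
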